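\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\imt}{\operatorname{im}_{\rm T}}
\newcommand{\haus}{\mathcal H^{N-1}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
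\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}

\title[Magnetoelasticity at and below the critical exponent]{Quasistatic evolution in magnetoelasticity\\ at and below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of energetic solutions for Brown's model of large-strain magnetoelasticity, stray field included, under time-dependent Dirichlet conditions imposed in the sense of traces. The existing theory needs deformations in $W^{1,p}$ with $p>N-1$ and replaces moving boundary data by a penalization. For mixed boundary value problems we allow every $p\ge1$, provided that the energy is superlinear in the minors. The deformed configuration may then have empty interior. For the pure displacement problem we need no control of the cofactor: in three dimensions we cover every $p\in(1,2]$, within a class of deformations approximable by homeomorphisms. At the neo-Hookean exponent $p=N-1$, we show that these deformations satisfy the divergence identities. An example shows that compactness fails if part of the boundary is free and the cofactor is not controlled.
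\end{abstract}
\maketitle

\section{Introduction}

A magnetoelastic body changes shape when it is magnetized, and its magnetization reacts to strain. In the theory of Brown \cite{Brown}, a state consists of a deformation $y\colon\Omega\to\R^N$, defined on the reference configuration, and a magnetization $m\colon y(\Omega)\to\R^N$, defined on the deformed one. Saturation requires the magnetic moment per unit mass
\[
z:=(m\circ y)\det Dy
\]
to have unit length. The energy is
\begin{equation}\label{eq:intro}
\int_\Omega W(Dy,z)\dd x+\int_{y(\Omega)}|Dm|^2\dd\xi+\frac12\int_{\R^N}|H_m|^2\dd\xi .
\end{equation}
Its terms are the elastic, exchange and magnetostatic energies. The stray field $H_m$ is the curl-free solution of $\dv(H_m+\chi_{y(\Omega)}m)=0$. Hysteresis is described by a rate-independent dissipation acting on $z$, and evolutions are understood as energetic solutions \cite{MR}.

We first recall what is known. Minimizers of energies like \eqref{eq:intro} were found in \cite{RL} for nonsimple materials, and in \cite{KSZ,BDK,DS} for $W$ with growth exponent $p>N$. The papers \cite{KSZ,BDK} also treat evolutions. Barchiesi, Henao and Mora-Corral \cite{BHM} reached $p>N-1$ with deformations that satisfy the divergence identities. Their theory was extended to Orlicz growth slightly above $N-1$ in \cite{HS}, and to cavitation and fracture, again for $p>N-1$, in \cite{BFM}. The work closest to ours is that of Bresciani \cite{B}, who constructed energetic solutions for $p>N-1$. There the Dirichlet condition is only penalized. Imposing it in the sense of traces is left open, because of the magnetostatic energy. Bresciani and Stroffolini \cite{BS} imposed moving data under a confinement condition, for Orlicz growth above $N-1$, in a model of nematic elastomers, which has no stray field. None of these results covers quadratic growth in three dimensions.

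The aim of this paper is to remove both the restriction on $p$ and the penalization. Our main result, Theorem \ref{thm:main}, gives energetic solutions with moving Dirichlet data in two regimes.
\begin{itemize}
\item[(M)] \emph{Mixed problems, any $p\geq1$.} The density is superlinear in the minors of $Dy$. This follows from the hypotheses of \cite{B} when $p>N-1$. It also holds for Mooney--Rivlin materials, where $N=3$ and $p=2$.
\item[(D)] \emph{The displacement problem, $\lfloor N/2\rfloor<p\le N-1$.} No control of the cofactor is assumed, and deformations are approximable by homeomorphisms. For $N=3$ this is the whole range $1<p\le2$, which includes neo-Hookean materials.
\end{itemize}
For moving data we assume, as in \cite{FM,BS}, Ball's bound on the Kirchhoff stress \cite{Ball}. Two further results concern the critical exponent. By Theorem \ref{thm:div}, the deformations in (D) satisfy the divergence identities up to the boundary when $p=N-1$. By Example \ref{ex:needle}, for $N=3$ and $p\le2$, the cofactor bound in (M) cannot be dropped from the compactness theorem.

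In regime (M) the topological image used in \cite{BHM,B} is of no help, since the deformed configuration can have empty interior (Example \ref{ex:shear}). We localize instead with the push-forwards of test functions on $\Omega$. These are Sobolev functions, by the mechanism that gives the regularity of inverses in \cite{GMS,HM}. This leads to a Sobolev space on the deformed configuration, which agrees with that of \cite{BHM,B} for $p>N-1$, and to a compactness proof with no degree theory and no local inverses. For the moving data we use the decomposition of Francfort and Mielke \cite{FM}. The obstacle met in \cite{B} disappears once the Maxwell equation is pulled back as well, as in shape calculus.

Regime (D) draws on recent work in pure elasticity. Linking numbers were used to control the orientation and the injectivity of weak limits of homeomorphisms in \cite{HO,BHZ}. Static, purely elastic problems in such classes were solved in \cite{DHMo,Kal} for $p=N-1$, and in \cite{CDH} below that exponent. Our class is defined with no reference to an energy bound, in the spirit of the planar no-crossing condition of \cite{DPP}. It is therefore both closed and invariant under the boundary motion. The model for Theorem \ref{thm:div} is \cite{DHM}, together with \cite{Kal}, where weak limits of homeomorphisms are treated under an assumed bound on a negative power of the Jacobian. Here such a bound comes from the exchange energy, and the proof uses no Sobolev bound on the approximating homeomorphisms.

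Some questions remain open. In regime (D), competitors are restricted to the class just described. We do not know whether this restriction can be lifted for $p=N-1$, where the choice of the class is known to be delicate \cite{CDL,BHMR}. Example \ref{ex:needle} disproves compactness, not existence. We also do not treat the frame-indifferent dissipation of \cite{BDK}.

Section \ref{sec:prelim} introduces the classes of deformations and magnetizations. Section \ref{sec:static} contains the static theory and Section \ref{sec:quasi} the quasistatic one. Theorem \ref{thm:div} is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^N$ is a bounded Lipschitz domain and $N\ge2$. We write $|A|$ for the Lebesgue measure of $A$ and $J_y:=\det Dy$. The list of all minors of $F$ of orders $1,\dots,j$ is denoted by $M_j(F)$. We fix a ball, and let $X$ be the Banach space of $C^2$ maps $\R^N\to\R^N$ vanishing outside it. The diffeomorphisms of $\R^N$ in $\id+X$ form a group $\U$, which is open in $\id+X$.

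\subsection{Geometric image and push-forward}
Let $y\in W^{1,1}(\Omega;\R^N)$. There is a set $\Omega_y\subset\Omega$ of full measure which is a countable union of compact sets, on each of which $y$ and $Dy$ agree with a $C^1$ map and its gradient \cite{EG}. The \emph{geometric image} and the \emph{push-forward} of a function $f$ are
\[
\Omega^y:=y(\Omega_y),\qquad y_\#f(\xi):=\sum_{x\in\Omega_y,\ y(x)=\xi}f(x).
\]
Up to null sets, they do not depend on the choices made. The area formula reads
\begin{equation}\label{eq:area}
\int_\Omega f\,(\eta\circ y)\,|J_y|\dd x=\int_{\R^N}\eta\;y_\#f\dd\xi .
\end{equation}
In particular, $J_y\neq0$ a.e.\ if and only if preimages of null sets are null, which is the Lusin property $(N^{-1})$. In that case, $y$ is a.e.\ injective if and only if $y_\#1\le1$ a.e.

\subsection{Deformations excluding cavitation}
For $p\ge1$, let $\mathcal Y_p(\Omega)$ be the class of $y\in W^{1,p}(\Omega;\R^N)$ such that $M_N(Dy)$ is integrable, $J_y>0$ a.e., and
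\begin{equation}\label{eq:cart}
\mathrm d(y^*a)=y^*(\mathrm da)\quad\text{in the sense of distributions in }\Omega
\end{equation}
for every differential form $a$ of degree at most $N-1$ with coefficients in $C^1_c(\R^N)$. Thus $y$ is a Cartesian map in the sense of \cite{GMS}. In degree $N-1$, \eqref{eq:cart} amounts to the \emph{divergence identities}
\begin{equation}\tag{DIV}\label{eq:DIV}
\int \psi(y)\cdot(\cof Dy)D\varphi+(\dv\psi)(y)\,J_y\,\varphi\dd x=0,\qquad \varphi\in C^1_c(\Omega),\ \psi\in C^1_c(\R^N;\R^N).
\end{equation}
If $p\ge N-1$, the identities of lower degree always hold, by smooth approximation. So for $p>N-1$ we recover the class of \cite{BHM,B}.

\begin{theorem}[{\cite[Section 3.3.2]{GMS}, see also \cite{Mu}}]\label{thm:closure}
Let $y_n\in W^{1,1}(\Omega;\R^N)$ have integrable minors and satisfy \eqref{eq:cart}. Suppose that $y_n\to y$ in $L^1$ and that $M_N(Dy_n)$ converges weakly in $L^1$. Then the weak limit is $M_N(Dy)$, and $y$ satisfies \eqref{eq:cart}.
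\end{theorem}

Let $y\in\mathcal Y_p(\Omega)$ and $\varphi\in C^1_c(\Omega)$. By \eqref{eq:area}, the identities \eqref{eq:DIV} say that $y_\#\varphi\in W^{1,1}(\R^N)$, with gradient $y_\#((Dy)^{-\top}D\varphi)$. Hence, for every measurable $A\subset\R^N$,
\begin{equation}\label{eq:push}
\int_A|D(y_\#\varphi)|\dd\xi\le\int_{y^{-1}(A)}|\cof Dy|\,|D\varphi|\dd x .
\end{equation}

\begin{example}[An image with empty interior]\label{ex:shear}
Let $N\ge3$ and $\Omega=B'\times(0,1)$, with $B'\subset\R^{N-1}$ a ball. Choose $u\in W^{1,N-1}(B')$ essentially unbounded from above on every open set, and put $y(x)=(x',x_N+u(x'))$. Then $y$ is injective, $J_y=1$, and all minors are affine in $Du$. Approximating $u$ by smooth functions, we see that $y\in\mathcal Y_{N-1}(\Omega)$. For $N=3$, both $Dy$ and $\cof Dy$ are in $L^2$. Yet $\Omega^y=\{u(\xi')<\xi_N<u(\xi')+1\}$ contains no ball, even up to a null set.
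\end{example}

\subsection{Sobolev maps on the geometric image}
Let $y\in\mathcal Y_p(\Omega)$. For $0\le\varphi\in C^1_c(\Omega)$, set
\[
w_\varphi:=\min\{y_\#\varphi,1\}\in W^{1,1}(\R^N)\cap L^\infty(\R^N).
\]
These functions vanish outside $\Omega^y$ and increase to $\chi_{\Omega^y}$ as $\varphi\uparrow1$. Maps defined on $\Omega^y$ are always extended by zero.

\begin{definition}[Admissible magnetizations]\label{def:H1}
A map $m\in L^2(\Omega^y;\R^N)$ belongs to $H^1(\Omega^y)$ if there is $G\in L^2(\Omega^y;\R^{N\times N})$ such that, in the sense of distributions in $\R^N$,
\begin{equation}\label{eq:H1}
D\big(w_\varphi\,\theta(\cdot,m)\big)=\theta(\cdot,m)\,Dw_\varphi+w_\varphi\big(D_\xi\theta(\cdot,m)+G^\top D_\lambda\theta(\cdot,m)\big)
\end{equation}
for all $0\le\varphi\in C^1_c(\Omega)$ and all $\theta=\theta(\xi,\lambda)\in C^1_c(\R^N\times\R^N)$.
\end{definition}

By dominated convergence, \eqref{eq:H1} extends to all bounded $\theta\in C^1$ with bounded gradient. The choice $\theta=\arctan\lambda_i$ shows that $G$ is unique. We write $Dm:=G$.

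\begin{proposition}[Consistency]\label{prop:consistency}
If $p>N-1$, then $H^1(\Omega^y)=W^{1,2}(O;\R^N)$, with the same gradients, where $O:=\imt(y,\Omega)$ is the topological image of \cite{BHM,B}.
\end{proposition}

\begin{proof}
We use the following facts from \cite[Theorem 4.1, Lemmas 5.12 and 5.18]{BHM}. The open set $O$ agrees with $\Omega^y$ up to a null set. It is the union of the open sets $\imt(y,U)=\{\deg(y,U,\cdot)\ne0\}$ over a family of regular subdomains $U$. For these, $y|_{\partial U}\in W^{1,p}$, the set $y(\partial U)$ is compact and null, and $\deg(y,U,\cdot)=y_\#\chi_U$ a.e. Finally, almost all domains $U_\ell$ parallel and close to a given smooth domain $U\Subset\Omega$ are regular.

Let $m\in H^1(\Omega^y)$. If $U$ is regular and $\varphi\ge\chi_U$, then $w_\varphi=1$ a.e.\ in $\imt(y,U)$. Letting $\theta$ approach $\lambda_i$ in \eqref{eq:H1}, we find that $G$ is the weak gradient of $m$ there.

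Conversely, let $m\in W^{1,2}(O;\R^N)$ and fix $\varphi,\theta$. Take regular domains $U_\ell\supset\operatorname{supp}\varphi$ as above, and put $Z:=\bigcap_\ell y(\partial U_\ell)$. Identity \eqref{eq:H1} holds in $O$. It also holds near each point outside $O\cup Z$, because some $\deg(y,U_\ell,\cdot)$, and hence $w_\varphi$, vanishes near that point. The compact set $Z$ is null. So $y^{-1}(Z)$ is null, and it meets almost every $\partial U_\ell$ in an $\haus$-null set. As $p>N-1$, the map $y|_{\partial U_\ell}$ preserves $\haus$-null sets \cite{MM}. Thus $\haus(Z)=0$, and $Z$ is removable for $W^{1,1}$.
\end{proof}

\subsection{Non-crossing deformations}
In this subsection $\lfloor N/2\rfloor<p\le N-1$, and $k$ is the largest integer smaller than $p$. The \emph{content} of $A\subset\R^N$ is
\[
\mathcal C(A):=\inf\Big\{\sum_i r_i^{N-k}:\ A\subset\bigcup_iB(x_i,r_i)\Big\}.
\]
We say that $f_n\to f$ \emph{in content} if $\mathcal C(B\cap\{|f_n-f|>\eps\})\to0$ for every ball $B$ and every $\eps>0$. Sobolev maps are identified here with their precise representatives.

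\begin{lemma}\label{lem:content}
\begin{enumerate}[(i)]
\item Maps in $W^{1,p}_{\rm loc}(\R^N)$ have Lebesgue points outside a set of zero content. Weak convergence in $W^{1,p}_{\rm loc}(\R^N)$ implies convergence in content.
\item If $f_n\to f$ in content, then there is a subsequence with the following property. For every finite union $K$ of compact pieces of smooth submanifolds of dimension at most $k$, it converges uniformly on $a+K$ for a.e.\ $a\in\R^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a cut-off, consider $f\in W^{1,p}(\R^N)$ and $\Lambda>0$. By Vitali's covering lemma, outside a set of content at most $C\Lambda^{-p}\|Df\|_p^p$ we have $\int_{B(x,r)}|Df|^p\le\Lambda^pr^{N-k}$ for all $r\le1$. Apply Poincar\'e's inequality on dyadic balls. It shows that each such $x$ is a Lebesgue point, and that $f(x)$ differs from the mean of $f$ on $B(x,r)$ by at most $C\Lambda r^{1-k/p}$. For a weakly convergent sequence and fixed $r$, these means converge locally uniformly in $x$. Choosing first $\Lambda$ large and then $r$ small gives the claim.

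(ii) Along a subsequence, $|f_n-f|\le2^{-n}$ on $B(0,n)\setminus O_n$, where $O_n$ is a union of open balls with $\sum r_i^{N-k}<2^{-n}$. The set of $a$ such that $a+K$ meets $O_n$ has measure at most $C_K2^{-n}$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{definition}[Non-crossing maps]
For $\Phi\in\U$, let $\mathcal N_p(\Phi)$ be the class of $y\in W^{1,p}_{\rm loc}(\R^N;\R^N)$ which equal $\Phi$ outside $\Omega$ and are limits in content of homeomorphisms of $\R^N$ equal to $\Phi$ outside $\Omega$.
\end{definition}

This class contains all $W^{1,p}_{\rm loc}$ homeomorphisms equal to $\Phi$ outside $\Omega$. It is sequentially weakly closed, by Lemma \ref{lem:content}(i) and the subadditivity of $\mathcal C$. Composition with $\Psi\in\U$ maps it onto $\mathcal N_p(\Psi\circ\Phi)$. The next lemma adapts the arguments of \cite{HO,BHZ}.

\begin{lemma}[Orientation and injectivity]\label{lem:link}
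Let $y\in\mathcal N_p(\Phi)$ satisfy $J_y\ne0$ a.e. Then $J_y>0$ a.e.\ and $y$ is a.e.\ injective.
\end{lemma}

\begin{proof}
Fix disjoint round spheres $S_1,S_2$ of dimensions $\lfloor N/2\rfloor$ and $N-1-\lfloor N/2\rfloor$, with linking number $1$. Both dimensions are at most $k$. A homeomorphism which is the identity outside a ball is isotopic to the identity, by Alexander's trick. So it preserves linking numbers.

For a.e.\ $x$, the matrix $Dy(x)$ is invertible and $(y(x+r\,\cdot)-y(x))/r$ tends to the linear map $Dy(x)$ in $W^{1,p}_{\rm loc}$ as $r\to0$ \cite{EG}. Let $x_1,x_2$ be two such points, possibly equal, with $y(x_1)=y(x_2)=\xi$. Put $F_i:=Dy(x_i)$. By Lemma \ref{lem:content}(i), there are $r_n\to0$ and homeomorphisms $u_n$, equal to $\Phi$ outside $\Omega$, such that
\[
(u_n(x_i+r_n\,\cdot)-\xi)/r_n\to F_i\quad\text{in content},\qquad i=1,2.
\]
By Lemma \ref{lem:content}(ii), along a subsequence the convergence is uniform on $a+F_i^{-1}S_i$, for some $a$ as small as we wish. So, for large $n$, the images under $u_n$ of the parametrized spheres $x_i+r_n(a+F_i^{-1}S_i)$ have linking number $1$. The same then holds for these spheres themselves. If $x_1\ne x_2$, they lie in disjoint balls, which is a contradiction. If $x_1=x_2$, their linking number is $\operatorname{sgn}\det F_1$.
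\end{proof}

\section{Static setting}\label{sec:static}

In this section we describe the model and prove compactness and the existence of minimizers. We then examine the critical exponent.

\subsection{The static model}
Let $W\colon\R^{N\times N}_+\times\Sp\to[0,\infty)$ be continuous, where $\R^{N\times N}_+=\{\det F>0\}$. Fix constants $c,C>0$ and a nondecreasing function $\Theta\ge0$ with $\Theta(s)/s\to\infty$ as $s\to\infty$. A \emph{state} is a pair $q=(y,m)$ with $J_y>0$ a.e.\ that satisfies the saturation constraint
\begin{equation}\label{eq:sat}
z:=(m\circ y)J_y\in\Sp\quad\text{a.e.\ in }\Omega .
\end{equation}
For $\Phi\in\U$, we define the class $\Q(\Phi)$ of admissible states in two regimes.

\medskip\noindent\textbf{(M) Mixed problems.} Let $p\ge1$ and $\kappa:=N-1$. Let $\Gamma\subset\partial\Omega$ satisfy $\haus(\Gamma)>0$, and let $y_\Gamma\in L^p(\Gamma;\R^N)$. We assume
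\begin{equation}\label{eq:coerM}
W(F,z)\ge c|F|^p+\Theta(|M_N(F)|)+\frac c{\det F}-C .
\end{equation}
The class $\Q(\Phi)$ consists of the states with
\[
y\in\mathcal Y_p(\Omega),\qquad y=\Phi\circ y_\Gamma\text{ on }\Gamma,\qquad m\in H^1(\Omega^y).
\]
All results below also hold if a.e.\ injectivity of $y$ is added to this definition.

\medskip\noindent\textbf{(D) The displacement problem.} Let $\lfloor N/2\rfloor<p\le N-1$ and $\kappa:=\lfloor p\rfloor$. We assume only
\begin{equation}\label{eq:coerD}
W(F,z)\ge c|F|^p+\Theta(\det F)-C .
\end{equation}
The class $\Q(\Phi)$ consists of the states with
\[
y\in\mathcal N_p(\Phi),\qquad \Omega^y=\Phi(\Omega)\text{ up to a null set},\qquad m\in W^{1,2}(\Phi(\Omega);\R^N).
\]
The middle condition says that no voids are opened.

\medskip
In both regimes we assume \emph{partial polyconvexity}:
\begin{equation}\label{eq:poly}
W(F,z)=\widehat W(M_\kappa(F),\det F,z),
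\end{equation}
where $\widehat W$ is lower semicontinuous, takes values in $[0,\infty]$, and is convex in its first argument.

Let $P$ be the orthogonal projection of $L^2(\R^N;\R^N)$ onto the closed subspace $\mathcal V$ of gradients. The stray field is $H_m=-Pm$, and the energy is
\[
E(q):=\int_\Omega W(Dy,z)\dd x+\int_{\Omega^y}|Dm|^2\dd\xi+\frac12\int_{\R^N}|Pm|^2\dd\xi .
\]
Given $f\in L^{p'}(\Omega;\R^N)$, $g\in L^{p'}(\Sigma;\R^N)$ with $\Sigma\subset\partial\Omega$ measurable, and $h\in L^2(\R^N;\R^N)$, the work of the loads is
\[
L(f,g,h;q):=\int_\Omega f\cdot y\dd x+\int_\Sigma g\cdot y\dd\haus+\int_{\R^N}h\cdot m\dd\xi .
\]
We write $q_n\to q$ if $y_n\to y$ and $z_n\to z$ in $L^1(\Omega)$, and $m_n\to m$ in $L^1(\R^N)$.

For $p>N-1$, the coercivity assumption of \cite{B} implies \eqref{eq:coerM}, and by Proposition \ref{prop:consistency} the states are the same.

\begin{example}
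Let $N=3$ and $\Lambda(z)=\alpha z\otimes z+\beta(I-z\otimes z)$ with $\alpha,\beta>0$. For $p,s>1$ and $b\geq 0$, put
\[
W(F,z)=|\Lambda(z)^{-1}F|^p+b|\cof F|^s+(\det F)^2+(\det F)^{-1}.
\]
Regime (M) applies if $b>0$ or $p>2$. Regime (D) applies in the remaining cases. The stress bound \eqref{eq:stress} below holds as well.
\end{example}

We record two estimates. For $q\in\Q(\Phi)$ and $\eps>0$,
\begin{equation}\label{eq:apriori}
\|y\|_{W^{1,p}(\Omega)}\le\eps E(q)+C_\eps,\qquad \|m\|_2^2+\|Dm\|_2^2\le C(E(q)+1),
\end{equation}
with constants locally uniform in $\Phi$. The first estimate follows from Poincar\'e's inequality and the superlinear growth of $W$ in $F$. For the second, \eqref{eq:area} and \eqref{eq:sat} give $\|m\|_2^2\le\int_\Omega1/J_y$, which suffices in regime (M). In regime (D) they give $\|m\|_1\le|\Omega|$, and we use Poincar\'e's inequality on $\Phi(\Omega)$.

\subsection{Compactness}

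\begin{theorem}[Compactness]\label{thm:compact}
In either regime, let $(q_n)\subset\Q(\Phi)$ satisfy $\sup_nE(q_n)<\infty$. Then, up to a subsequence, $q_n\to q$ for some $q\in\Q(\Phi)$. Moreover,
\begin{gather*}
y_n\wk y\text{ in }W^{1,p}(\Omega),\qquad J_{y_n}\to J_y\text{ in }L^1(\Omega),\qquad m_n\circ y_n\to m\circ y\text{ in measure},\\
m_n\wk m\quad\text{and}\quad Dm_n\wk Dm\quad\text{in }L^2(\R^N).
\end{gather*}
\end{theorem}

\begin{proof}
Write $J_n:=J_{y_n}$. We pass to subsequences freely. By coercivity and \eqref{eq:apriori}, the sequence $(J_n)$ is equi-integrable, $y_n\to y$ weakly in $W^{1,p}$, strongly in $L^1$ and a.e., and $m_n\wk m$, $Dm_n\wk G$ in $L^2(\R^N)$. The boundary condition passes to the limit. In each regime we first show that
\begin{equation}\label{eq:goal}
m_n\to m\text{ in }L^1(\R^N),\qquad \sup_n|y_n^{-1}(A)|\to0\ \text{ as }|A|\to0 .
\end{equation}

\textbf{Step 1 (Regime (M): convergence of the images).}
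The minors of $Dy_n$ are equi-integrable. By Theorem \ref{thm:closure}, they converge weakly in $L^1$ to those of $Dy$, and $y$ satisfies \eqref{eq:cart}. By convexity, $\int1/J_y\le\liminf\int1/J_n<\infty$. Hence $y\in\mathcal Y_p(\Omega)$.

Fix $0\le\varphi\in C^1_c(\Omega)$. For every bounded continuous $\eta$,
\[
\int\eta\;y_{n\#}\varphi\dd\xi=\int_\Omega\varphi\,\eta(y_n)J_n\dd x\to\int_\Omega\varphi\,\eta(y)J_y\dd x=\int\eta\;y_\#\varphi\dd\xi .
\]
By \eqref{eq:push}, the functions $y_{n\#}\varphi$ are bounded in $W^{1,1}(\R^N)$. So they converge to $y_\#\varphi$ in $L^1_{\rm loc}$. They are nonnegative and their integrals converge, so the convergence holds in $L^1(\R^N)$. For $0\le\varphi\le1$, we have
\begin{equation}\label{eq:tail}
\|y_{n\#}1-y_{n\#}\varphi\|_1=\int_\Omega(1-\varphi)J_n\dd x,
\end{equation}
which tends to zero uniformly in $n$ as $\varphi\uparrow1$. Therefore $y_{n\#}1\to y_\#1$ in $L^1(\R^N)$. In particular, a.e.\ injectivity passes to the limit. Truncating at $1$ gives $\chi_{\Omega^{y_n}}\to\chi_{\Omega^y}$ in $L^1(\R^N)$, so $m$ and $G$ vanish a.e.\ outside $\Omega^y$. Finally,
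\[
|y_n^{-1}(A)|^2\le\int_\Omega\frac{\mathrm dx}{J_n}\int_{y_n^{-1}(A)}J_n\dd x\le C\int_Ay_{n\#}1\dd\xi .
\]
This proves the second claim in \eqref{eq:goal}.

\textbf{Step 2 (Regime (M): convergence of the magnetizations).}
Put $w_n:=\min\{y_{n\#}\varphi,1\}$. Then $w_n\to w_\varphi$ in $L^1$ and in $L^2$. By \eqref{eq:H1}, for each component $m_n^i$, the functions $w_n\arctan m_n^i$ are bounded in $W^{1,1}(\R^N)$. They are dominated by $2w_n$, so they are precompact in $L^1(\R^N)$. By \eqref{eq:tail}, they approximate $\arctan m_n^i$ in $L^1(\R^N)$ as $\varphi\uparrow1$, uniformly in $n$. Thus $(\arctan m_n^i)$ is precompact as well, and we may assume that $m_n\to m$ a.e. Together with the $L^2$ bound and the convergence of $\chi_{\Omega^{y_n}}$, this gives the first claim in \eqref{eq:goal}.

By \eqref{eq:push}, \eqref{eq:goal} and the equi-integrability of $(\cof Dy_n)$, the sequence $(Dw_n)$ is equi-integrable. So $Dw_n\wk Dw_\varphi$ in $L^1_{\rm loc}$. The functions $\theta(\cdot,m_n)$ and $D\theta(\cdot,m_n)$ converge boundedly a.e., and $w_nD_\lambda\theta(\cdot,m_n)$ converges strongly in $L^2$. We can therefore pass to the limit in \eqref{eq:H1}. This gives $m\in H^1(\Omega^y)$ and $Dm=G$.

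\textbf{Step 3 (Regime (D)).}
Here $y\in\mathcal N_p(\Phi)$. Also, $m_n\to m$ weakly in $W^{1,2}(\Phi(\Omega))$, strongly in $L^2$ and a.e., and $G=Dm$. By Lemma \ref{lem:link}, each $y_n$ is a.e.\ injective. Hence \eqref{eq:area} and \eqref{eq:sat} give
\[
\int_\Omega\eta(y_n)\dd x=\int_{\R^N}\eta\,|m_n|\dd\xi\qquad\text{for all bounded Borel }\eta .
\]
This proves \eqref{eq:goal}. Passing to the limit for continuous $\eta$, we obtain the same identity for $(y,m)$. So $y$ has the property $(N^{-1})$, and $J_y\neq0$ a.e. By Lemma \ref{lem:link}, $J_y>0$ a.e.\ and $y$ is a.e.\ injective. Comparison with \eqref{eq:area} yields $y_\#(1/J_y)=|m|$ a.e. Thus \eqref{eq:sat} holds, and $\Omega^y=\{m\ne0\}$ up to a null set. Moreover,
\[
\int_{\Phi(\Omega)}|m_n|\,\Theta(1/|m_n|)\dd\xi=\int_\Omega\Theta(J_n)\dd x\le C .
\]
By Fatou's lemma, $m\ne0$ a.e.\ in $\Phi(\Omega)$. Hence $\Omega^y=\Phi(\Omega)$ up to a null set.

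\textbf{Step 4 (Compositions and saturation).}
By Lusin's theorem, there is $\widetilde m\in C_c(\R^N;\R^N)$ which differs from $m$ on a set of arbitrarily small measure. The set $\{|m_n\circ y_n-m\circ y|>2\eps\}$ is contained in
\[
y_n^{-1}(\{|m_n-\widetilde m|>\eps\})\cup\{|\widetilde m\circ y_n-\widetilde m\circ y|>\eps\}\cup y^{-1}(\{\widetilde m\ne m\}).
\]
By \eqref{eq:goal} and the property $(N^{-1})$ of $y$, it follows that $m_n\circ y_n\to m\circ y$ in measure. In particular, $1/J_n\to|m\circ y|$ in measure. Since $(J_n)$ is equi-integrable, $|m\circ y|>0$ a.e.\ and $J_n\to1/|m\circ y|$ in $L^1$. This limit is $J_y$, by Step 1 in regime (M) and by Step 3 in regime (D). So \eqref{eq:sat} holds, and the unit vectors $z_n$ converge to $z$ in $L^1$.
\end{proof}

\subsection{Existence of minimizers}

\begin{proposition}[Lower semicontinuity]\label{prop:lsc}
Let $q_n\to q$ in $\Q(\Phi)$, with $\sup_nE(q_n)<\infty$. Then, for every measurable $A\subset\Omega$,
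\begin{equation}\label{eq:lsc}
\int_AW(Dy,z)\dd x\le\liminf_{n\to\infty}\int_AW(Dy_n,z_n)\dd x .
\end{equation}
The exchange and magnetostatic energies are lower semicontinuous along $(q_n)$, and $L$ is continuous.
\end{proposition}

\begin{proof}
All the convergences of Theorem \ref{thm:compact} hold, and they give the last sentence. To prove \eqref{eq:lsc}, take a subsequence realizing the lower limit, along which $(J_{y_n},z_n)$ converges a.e.

In regime (M), and in regime (D) with $\kappa<p$, we have $M_\kappa(Dy_n)\wk M_\kappa(Dy)$ in $L^1(\Omega)$. If $\kappa=p$ in regime (D), we use the biting theorem for Jacobians \cite{Zh,BZ}. It states that, along a further subsequence, this weak convergence holds outside sets of arbitrarily small measure.

By Egorov's theorem, after removing another small set, $(\log J_{y_n},z_n)$ also converges uniformly. On the rest of $A$, the inequality follows from \eqref{eq:poly} and Ioffe's theorem \cite[Theorem 5.8]{AFP}. We then let the measure of the removed sets tend to zero.
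\end{proof}

\begin{theorem}[Existence of minimizers]\label{thm:min}
In either regime, if $E$ is finite somewhere on $\Q(\Phi)$, then $E-L$ attains its minimum on $\Q(\Phi)$.
\end{theorem}

\begin{proof}
By \eqref{eq:apriori}, $|L|\le E/2+C$. Apply Theorem \ref{thm:compact} and Proposition \ref{prop:lsc} to a minimizing sequence.
\end{proof}

\subsection{The critical exponent}
For $p=N-1$, the deformations of regime (D) belong to $\mathcal Y_{N-1}(\Omega)$. More is true: the divergence identities hold across $\partial\Omega$.

\begin{theorem}[Divergence identities]\label{thm:div}
Let $N\ge3$ and $p=N-1$. In regime (D), every $(y,m)\in\Q(\Phi)$ satisfies \eqref{eq:DIV} for all $\varphi\in C^1_c(\R^N)$.
\end{theorem}

The proof is in the Appendix. If part of the boundary is free, the picture changes: a cavity can be opened through a thin needle. The concentration of energy along a segment is of the type found in \cite{CDL}.

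\begin{example}[Cavitation through a needle]\label{ex:needle}
Let $N=3$, $r:=|x'|$, $\Omega=\{r<1,\ |x_3|<1\}$ and $\Gamma=\partial\Omega\cap\{r=1\}$. The map
\[
y_0(x):=(1+|x|^3)^{1/3}\,x/|x|
\]
preserves volume and opens a cavity. It violates \eqref{eq:DIV}, since $y_{0\#}\varphi$ jumps across the unit sphere when $\varphi(0)\ne0$. We construct smooth volume-preserving embeddings $y_\eps$ of $\overline\Omega$ such that
\[
y_\eps=y_0\text{ on }\Gamma,\qquad y_\eps\wk y_0\text{ in }W^{1,2}(\Omega;\R^3).
\]
With $m_\eps=e_3$, these states have bounded energy whenever $W\le C(|F|^2+1)$ on $\{\det F=1\}$. So, for $p\le2$, Theorem \ref{thm:compact} is false in regime (M) if the cofactor is dropped from \eqref{eq:coerM}, even for smooth incompressible embeddings.

Let $\beta\colon[0,\infty)\to[0,1]$ be smooth, with $\beta=1$ on $[0,\frac12]$ and $\beta=0$ on $[1,\infty)$. Put $\delta:=\eps^{2/3}$ and
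\begin{gather*}
\mu(r)^2:=1+\frac{\delta^2\beta(r)}{r^2+\eps^2},\qquad l(r):=\frac{\mathrm d(r^2\mu^2)}{\mathrm d(r^2)},\\
\sigma(x):=(x',x_3-2\beta(r/\eps)),\qquad \tau(x):=(\mu x',x_3/l).
\end{gather*}
For small $\eps$, both $\sigma$ and $\tau$ are volume-preserving diffeomorphisms of $\R^3$, equal to the identity for $r\ge1$. Moreover $\tau(0)=0$ and $0\notin\sigma(\overline\Omega)$. Hence $y_\eps:=y_0\circ\tau\circ\sigma$ is a smooth embedding, and $y_\eps\to y_0$ off the axis. It remains to bound $Dy_\eps$ in $L^2$.

Since $\tau\to\id$ in $C^1$ on bounded subsets of $\{r\geq\frac12\}$, we only consider $r\le\frac12$ and $|x_3|\le3$. There
\[
l=1+\frac{\delta^2\eps^2}{(r^2+\eps^2)^2},\qquad r|\mu'|\le\mu,\qquad r|l'|\le4l .
\]
On bounded sets, $|Dy_0(\xi)|\le C/|\xi|$ and $|\partial_3y_0(\xi)|\le C(|\xi'|/|\xi|^2+1)$. The chain rule gives
\[
|D(y_0\circ\tau)|\le C\frac\mu{|\tau|}+C|(1/l)'|,\qquad |\partial_3(y_0\circ\tau)|\le C\Big(\frac1{r\mu l}+1\Big).
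\]
Integrating first in $x_3$, we find
\[
\int\frac{\mu^2}{|\tau|^2}\dd x\le2\pi^2\int_0^{1/2}\mu l\dd r\le C\Big(1+\delta|\log\eps|+\frac{\delta^2}\eps+\frac{\delta^3}{\eps^2}\Big)\le C .
\]
Also $\int_0^{1/2}|(1/l)'|^2r\dd r\le4\int_0^{1/2}|(1/l)'|\dd r\le4$, because $1/l$ is monotone with values in $(0,1]$.

The shear $\sigma$ adds to the gradient a term of size $C\eps^{-1}|\partial_3(y_0\circ\tau)|$, supported in $\{\eps/2<r<\eps\}$. On that set $r\mu l\ge c\,\delta^3/\eps^2=c$, so this term is bounded in $L^2$ too.
\end{example}

\section{Quasistatic setting}\label{sec:quasi}

We now let the loads and the Dirichlet datum depend on time. Throughout this section, either regime is in force.

\subsection{The quasistatic model}
For a Banach space $Y$, let $W^{1,1}(0,T;Y)$ denote the space of primitives of Bochner integrable functions. The boundary moves according to a family $(\Phi_t)_{t\in[0,T]}\subset\U$. We assume
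\begin{equation}\label{eq:data}
\begin{gathered}
\Phi-\id\in W^{1,1}(0,T;X),\qquad h\in W^{1,1}(0,T;W^{1,2}(\R^N;\R^N)),\\
f\in W^{1,1}(0,T;L^{p'}(\Omega;\R^N)),\qquad g\in W^{1,1}(0,T;L^{p'}(\Sigma;\R^N)).
\end{gathered}
\end{equation}
We also assume that $D_FW$ exists, is continuous, and satisfies
\begin{equation}\label{eq:stress}
|D_FW(F,z)F^\top|\le C(W(F,z)+1).
\end{equation}
The total energy and the dissipation distance are
\[
\F(t,q):=E(q)-L(f(t),g(t),h(t);q),\qquad \D(q,\widehat q):=\|z-\widehat z\|_{L^1(\Omega)} .
\]

A diffeomorphism $\Psi\in\U$ acts on states by
\[
\Psi_*(y,m):=\big(\Psi\circ y,\ (m/J_\Psi)\circ\Psi^{-1}\big).
\]
This is a group action. It leaves $z$ unchanged, and it is continuous in $(\Psi,q)$. It maps $\Q(\Phi)$ onto $\Q(\Psi\circ\Phi)$. Indeed, \eqref{eq:cart} is preserved because $\Psi^*a$ has coefficients in $C^1_c$. Definition \ref{def:H1} is preserved because $w_\varphi$ becomes $w_\varphi\circ\Psi^{-1}$, and $\theta(\Psi(\xi),\lambda/J_\Psi(\xi))$ is again a test function. The remaining conditions are clearly preserved.

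The power supplied by the loads and by the moving boundary is
\[
\mathcal P(t,q):=\frac{\mathrm d}{\mathrm ds}\Big|_{s=t}\F\big(s,(\Phi_s\circ\Phi_t^{-1})_*q\big),\qquad q\in\Q(\Phi_t).
\]
By Lemma \ref{lem:smooth} below, it exists for all states of finite energy and all $t$ outside a fixed null set. Remark \ref{rem:power} gives an explicit formula.

\begin{definition}[Energetic solution]
A state $q\in\Q(\Phi_t)$ of finite energy is \emph{stable at time $t$} if
\[
\F(t,q)\le\F(t,\widehat q)+\D(q,\widehat q)\qquad\text{for all }\widehat q\in\Q(\Phi_t).
\]
A map $t\mapsto q(t)\in\Q(\Phi_t)$ is an \emph{energetic solution} if $\mathcal P(\cdot,q(\cdot))\in L^1(0,T)$ and, for every $t\in[0,T]$, the state $q(t)$ is stable at time $t$ and
\[
\F(t,q(t))+\mathrm{Var}_\D(q;[0,t])=\F(0,q(0))+\int_0^t\mathcal P(s,q(s))\dd s .
\]
Here $\mathrm{Var}_\D$ is the pointwise variation of $z$ in $L^1(\Omega;\R^N)$.
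\end{definition}

\subsection{Dependence of the energy on the data}
Collect the data in the variable $\ell=(\Psi,f,g,h)$, which ranges over $\U\times L^{p'}\times L^{p'}\times W^{1,2}$. For $q\in\Q(\id)$, set
\[
\G(\ell,q):=E(\Psi_*q)-L(f,g,h;\Psi_*q).
\]

\begin{lemma}[Differentiability with respect to the data]\label{lem:smooth}
Each $\ell_0$ has a neighbourhood on which the following hold, with $C$ independent of $q$.
\begin{enumerate}[(i)]
\item $C^{-1}E(q)-C\le\G(\ell,q)\le C(E(q)+1)$.
\item If $E(q)<\infty$, then $\G(\cdot,q)$ is of class $C^1$ and $\|D_\ell\G(\ell,q)\|\le C(E(q)+1)$.
\item Suppose that $q_n\to q$ with bounded energies and that $(W(Dy_n,z_n))$ is equi-integrable. Then the maps $D_\ell\G(\cdot,q_n)$ are equicontinuous at $\ell_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the terms of $\G$ one by one.

\textbf{Step 1 (Elastic energy).} This term equals $\int_\Omega W(D\Psi(y)Dy,z)\dd x$. Let $K(A,F,z):=D_FW(AF,z)F^\top$ be the derivative of $W(AF,z)$ with respect to $A$. By \eqref{eq:stress}, $|K|\le C|A^{-1}|(W(AF,z)+1)$. Apply Gronwall's lemma along paths in the connected set $\R^{N\times N}_+$. For $A$ in a compact subset of it, we get
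\begin{equation}\label{eq:gron}
C^{-1}\le\frac{W(AF,z)+1}{W(F,z)+1}\le C,\qquad |K(A,F,z)|\le C(W(F,z)+1).
\end{equation}
By dominated convergence, the derivative of the elastic energy in the direction $v\in X$ is
\[
\int_\Omega K(D\Psi(y),Dy,z):Dv(y)\dd x .
\]
Now let $(q_n)$ be as in (iii). On the set $\{|Dy_n|+1/J_{y_n}\le\Lambda\}$, the function $K$ is uniformly continuous in $A$, uniformly in $n$. The measure of the complement tends to zero as $\Lambda\to\infty$, uniformly in $n$, because $(Dy_n)$ is bounded in $L^1$ and $J_{y_n}\to J_y>0$ in $L^1$. On the complement we use \eqref{eq:gron} and equi-integrability. This proves (iii) for the elastic term. Constant sequences give the continuity of its derivative.

\textbf{Step 2 (Exchange and magnetostatic energies).} A change of variables turns the exchange energy of $\Psi_*q$ into
\begin{equation}\label{eq:exc}
\int_{\Omega^y}\Big|\Big(\frac{Dm}{J_\Psi}-\frac{m\otimes DJ_\Psi}{J_\Psi^2}\Big)(D\Psi)^{-1}\Big|^2J_\Psi\dd\xi .
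\end{equation}
For the magnetostatic energy, start from the formula
\[
\frac12\|Pm\|_2^2=\max_{e\in\mathcal V}\int m\cdot e-\frac12|e|^2\dd\xi .
\]
The map $e\mapsto(D\Psi)^\top e\circ\Psi$ is an automorphism of $\mathcal V$. Hence the magnetostatic energy of $\Psi_*q$ is
\begin{equation}\label{eq:mag}
\max_{e\in\mathcal V}\int_{\R^N}m\cdot(D\Psi)^{-\top}e-\frac12J_\Psi|(D\Psi)^{-\top}e|^2\dd\xi=\frac12\langle A_\Psi^{-1}B_\Psi m,B_\Psi m\rangle_{L^2},
\end{equation}
where
\[
B_\Psi m:=P\big((D\Psi)^{-1}m\big),\qquad A_\Psi e:=P\big(J_\Psi(D\Psi)^{-1}(D\Psi)^{-\top}e\big).
\]
The operator $A_\Psi$ is coercive on $\mathcal V$. The operators $A_\Psi$, $A_\Psi^{-1}$ and $B_\Psi$ depend smoothly on $\Psi\in\U$ in the operator norm. So \eqref{eq:exc} and \eqref{eq:mag} are bounded quadratic forms in $(m,Dm)\in L^2$ that depend smoothly on $\Psi$. By \eqref{eq:apriori}, they satisfy (ii) and (iii).

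\textbf{Step 3 (Loads and conclusion).} The work of the loads is
\[
\int_\Omega f\cdot\Psi(y)\dd x+\int_\Sigma g\cdot\Psi(y)\dd\haus+\int_{\R^N}(h\circ\Psi)\cdot m\dd\xi .
\]
The first two terms are continuous polynomials of degree two in $\ell$, with coefficients bounded by $C(1+\|y\|_{W^{1,p}})$. The map $(\Psi,h)\mapsto h\circ\Psi$ is of class $C^1$ from $\U\times W^{1,2}$ to $L^2$, with derivative $(v,\widehat h)\mapsto(Dh\circ\Psi)v+\widehat h\circ\Psi$. This completes the proof of (ii) and (iii).

Steps 1 and 2 and \eqref{eq:apriori} give $E(\Psi_*q)\le C(E(q)+1)$. The reverse bound follows by applying the same estimate to $\Psi^{-1}$ and $\Psi_*q$. By \eqref{eq:apriori}, the loads are bounded by $\eps E(q)+C_\eps$. This proves (i).
\end{proof}

\begin{remark}[The power]\label{rem:power}
Let $v:=\dot\Phi_t\circ\Phi_t^{-1}$ be the Eulerian velocity. Differentiating the formulas above at $\Psi=\id$ gives
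\begin{align*}
\mathcal P(t,q)={}&\int_\Omega D_FW(Dy,z)Dy^\top:Dv(y)\dd x+\int_{\R^N}\Big(H_m\otimes(H_m+m)-\tfrac12|H_m|^2I\Big):Dv\dd\xi\\
&-\int_{\Omega^y}\big(2Dm^\top Dm+|Dm|^2I\big):Dv+2(Dm^\top m)\cdot D\dv v\dd\xi\\
&-\int_\Omega f\cdot v(y)\dd x-\int_\Sigma g\cdot v(y)\dd\haus-\int_{\R^N}(Dh\,v)\cdot m\dd\xi-L(\dot f,\dot g,\dot h;q).
\end{align*}
The stray field contributes through the Maxwell stress.
\end{remark}

\subsection{Existence of energetic solutions}

\begin{theorem}[Existence of energetic solutions]\label{thm:main}
Assume regime (M) or regime (D), together with \eqref{eq:poly}, \eqref{eq:data} and \eqref{eq:stress}. For every $q^0\in\Q(\Phi_0)$ that is stable at time $0$, there is a measurable energetic solution with $q(0)=q^0$. It satisfies $z\in BV([0,T];L^1(\Omega;\R^N))$. In regime (D) with $p=N-1$, each $y(t)$ satisfies \eqref{eq:DIV} in $\R^N$.
\end{theorem}

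Stable initial states exist as soon as some state in $\Q(\Phi_0)$ has finite energy, by Theorem \ref{thm:min}. We use the following special case of the abstract existence theorem for rate-independent systems.

\begin{theorem}[{\cite[Theorem 2.1.6]{MR}}]\label{thm:MR}
Let $Y,Z$ be separable Banach spaces, and let $\E\colon[0,T]\times Y\times Z\to\R\cup\{+\infty\}$. Let $\D$ be the norm distance between $Z$-components. Suppose that there are a null set $\mathcal T\subset[0,T]$, a function $\eta\in L^1(0,T)$ and a constant $C$ such that:
\begin{enumerate}[(a)]
\item each $\E(t,\cdot)$ has compact sublevel sets;
\item the domain of $\E(t,\cdot)$ is independent of $t$; for $q$ in it, $\E(\cdot,q)$ is absolutely continuous and differentiable outside $\mathcal T$, where $|\partial_t\E(t,q)|\le\eta(t)(\E(t,q)+C)$;
\item if $q_n$ is stable at time $t_n$, $(t_n,q_n)\to(t,q)$ and $\sup_n\E(t_n,q_n)<\infty$, then $q$ is stable at time $t$, and $\partial_t\E(t,q_n)\to\partial_t\E(t,q)$ if $t\notin\mathcal T$.
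\end{enumerate}
Then every stable initial state is the initial value of a measurable energetic solution of $(\E,\D)$, with power $\partial_t\E$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Identify a state with the triple $((y,m),z)$ in $Y\times Z$, where $Y=L^1(\Omega;\R^N)\times L^1(\R^N;\R^N)$ and $Z=L^1(\Omega;\R^N)$. Put $\ell(t):=(\Phi_t,f(t),g(t),h(t))$ and
\[
\E(t,q):=\G(\ell(t),q)=\F(t,(\Phi_t)_*q)\quad\text{for }q\in\Q(\id),
\]
with $\E:=+\infty$ elsewhere. The map $(\Phi_t)_*$ preserves $\D$, and $\partial_t\E(t,q)=\mathcal P(t,(\Phi_t)_*q)$. So it carries energetic solutions of $(\E,\D)$ to energetic solutions of our problem. We check (a)--(c).

\textbf{Step 1 (Sublevel sets and time control).} The set $\ell([0,T])$ is compact, so the constants in Lemma \ref{lem:smooth} are uniform in $t$. Property (a) follows from Lemma \ref{lem:smooth}(i), Theorem \ref{thm:compact}, and Proposition \ref{prop:lsc} applied in $\Q(\Phi_t)$. Let $\mathcal T$ consist of $0$, $T$ and the times at which $\ell$ is not differentiable. Then (b) follows from Lemma \ref{lem:smooth}(i)--(ii), with $\eta=C\|\dot\ell\|$.

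\textbf{Step 2 (Stability).} Let $(t_n,q_n)\to(t,q)$ be as in (c). The energies $E(q_n)$ are bounded, so (b) gives $\E(t_n,q_n)-\E(t,q_n)\to0$. For every $\widehat q$, we obtain
\[
\E(t,q)\le\liminf_n\E(t,q_n)\le\limsup_n\E(t,q_n)\le\E(t,\widehat q)+\D(q,\widehat q).
\]
Thus $q$ is stable. Taking $\widehat q=q$, we also find $\E(t,q_n)\to\E(t,q)$.

\textbf{Step 3 (Equi-integrability).} Along $(\Phi_t)_*q_n$, the loads are continuous and each of the three terms of $E$ is lower semicontinuous. Since the total converges, so does each term. Let $W_n$ be the elastic energy density of $(\Phi_t)_*q_n$. Applying \eqref{eq:lsc} to $A$ and to $\Omega\setminus A$, we see that $\int_AW_n$ converges for every measurable $A$. Hence $(W_n)$ converges weakly in $L^1$ and is equi-integrable. By \eqref{eq:gron}, the sequence $(W(Dy_n,z_n))$ is equi-integrable too.

\textbf{Step 4 (Convergence of the power).} Let $t\notin\mathcal T$. By Step 3 and Lemma \ref{lem:smooth}(ii)--(iii),
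\[
\E(t+s,q_n)=\E(t,q_n)+s\,\partial_t\E(t,q_n)+o(s)\quad\text{as }s\to0,
\]
uniformly in $n$. The same expansion holds for $q$. We now argue as in \cite{FM}. The lower semicontinuity of $\E(t+s,\cdot)$ and Step 2 give
\[
s\,\partial_t\E(t,q)\le\liminf_n s\,\partial_t\E(t,q_n)+o(s).
\]
Divide by $|s|$ and let $s\to0$ from either side. This yields $\partial_t\E(t,q_n)\to\partial_t\E(t,q)$, which proves (c).

The bound on the variation of $z$ follows from the energy balance. The last assertion is Theorem \ref{thm:div}.
\end{proof}

\begin{remark}[Penalized boundary conditions]
The model of \cite{B} has $\Phi_t\equiv\id$ and no constraint on $\Gamma$. Instead, the term $\int_\Gamma|d(t)-y|^p\dd\haus$ is added to the energy, with $d\in W^{1,1}(0,T;L^p(\Gamma;\R^N))$. The proof above covers this model for every $p>1$, under \eqref{eq:coerM} and \eqref{eq:poly}. The penalty restores \eqref{eq:apriori} and is convex in $y$. Its derivative in $d$ is uniformly continuous on bounded sets, so $d$ can be added to the data $\ell$. Since $\Psi$ no longer varies, neither \eqref{eq:stress} nor the spatial derivatives of $h$ are needed.
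\end{remark}

\appendix
\section{The divergence identities at the critical exponent}

\begin{proof}[Proof of Theorem \ref{thm:div}]
The identities are invariant under composition with elements of $\U$, so we may assume $\Phi=\id$. Put $n:=N-1\geq2$, so that $p=n$ and $k=n-1$. The map $y$ is locally bounded. It is a.e.\ injective, and it maps $\R^N$ onto itself up to null sets. Let $(u_j)$ be homeomorphisms, equal to the identity outside $\Omega$, that converge to $y$ as in Lemma \ref{lem:content}(ii). We shall identify the degree of $y$ on almost every half-space.

\textbf{Step 1 (Rays avoiding small balls).}
Fix a compactly supported $\zeta\in W^{1,N}(\R^N)$ which is smooth away from the origin and tends to $+\infty$ there. Let $s:=n/(n-1)$. The exponent $N/(N-s)$ equals $3$ if $N=3$, and is less than $2$ if $N\ge4$. So $m\in L^{N/(N-s)}(\Omega)$, by the Sobolev embedding. For every $\xi\in\R^N$, the area formula, \eqref{eq:sat} and H\"older's inequality give
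\begin{equation}\label{eq:cap}
\int_\Omega|D\zeta(y-\xi)|\,|Dy|\dd x\le\|Dy\|_{L^n(\Omega)}\Big(\int_\Omega|D\zeta(\cdot-\xi)|^s\,|m|\Big)^{1/s}<\infty .
\end{equation}
The same integrand is integrable outside $\Omega$, where $y=\id$.

Given $x$, call a direction $e\in\Sp$ \emph{good} if two conditions hold. First, $u_j\to y$ uniformly on the line $x+\R e$. Second, the curve $\gamma_e(r):=y(x+re)$ is locally absolutely continuous, with derivative $Dy(x+re)e$ for a.e.\ $r$ and for $r=0$. By Lemma \ref{lem:content}(ii) and Fubini's theorem, for a.e.\ $x$ almost all directions are good and $J_y(x)>0$. Fix such an $x$.

Let $\xi\in\R^N$. By \eqref{eq:cap} and polar coordinates, for a.e.\ $e$ the function $|D\zeta(\gamma_e-\xi)|\,|\gamma_e'|$ is integrable on $(r_0,\infty)$ for every $r_0>0$. For such a good $e$, we have $\gamma_e(r)\ne\xi$ for all $r>0$. Otherwise, after the last visit to $\xi$, the function $\zeta(\gamma_e-\xi)$ would be unbounded and have an integrable derivative.

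We deduce the following claim.
\begin{itemize}
\item[$(*)$] Given an open hemisphere and $R>0$, there are $c>0$ and finitely many good directions $e$ in that hemisphere with this property: every closed ball $\overline B(\xi,\eps)$ with $|\xi|\le R$ and $0<\eps\le c|\xi-y(x)|$ is missed by one of the curves $\gamma_e([0,\infty))$.
\end{itemize}
To see this, choose two linearly independent good directions whose curves never return to $y(x)$. These curves are proper, and they leave $y(x)$ with linearly independent velocities. So, near $y(x)$, they lie in two narrow cones meeting only at the vertex. This proves $(*)$ for $\xi$ in a neighbourhood of $y(x)$. The remaining $\xi$ form a compact set, and each of them has a neighbourhood missed by some curve. A finite subcover completes the proof of $(*)$.

\textbf{Step 2 (Grids on a hyperplane).}
Fix $\nu\in\Sp$, and let $H:=\{x\cdot\nu<t\}$ and $\Pi:=\partial H$. For a.e.\ $t$, the following hold. The restriction $y|_\Pi$ belongs to $W^{1,n}_{\rm loc}(\Pi)$, and its gradient is the tangential part of $Dy$. Moreover, for each dyadic $\rho$, we have $u_j\to y$ uniformly on the $(n-1)$-skeleton of almost every translate of a cubical grid of mesh $\rho$ in $\Pi$. Fix such a $t$.

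Let $v_\rho$ be the mollification of $y|_\Pi$ by a radial kernel supported in a ball of radius $\rho$. We consider only the closed cells $Q$ of the grid at distance at most $\rho$ from $\overline\Omega$. On all other cells, $v_\rho=u_j=\id$. Let $\xi_Q$ be the mean of $y$ on $Q$; these points lie in a fixed ball. Put $F:=1+|Dy|^n$. The Poincar\'e and trace inequalities on $Q$, and Morrey's inequality on its $(n-1)$-dimensional faces, give for almost every translate
\[
v_\rho(Q)\cup y(\partial Q)\subset B_Q:=B(\xi_Q,\eps_Q),\qquad \eps_Q^n:=C\Big(\int_{3Q}F+\rho\int_{\partial Q}F\Big).
\]
Let $F_\rho:=(F-1/\rho)_+$, so that $\int_\Pi F_\rho\to0$ as $\rho\to0$. By averaging, we can choose the translate so that
\[
\rho\sum_Q\int_{\partial Q}F\le C,\qquad \rho\sum_Q\int_{\partial Q}F_\rho\le C\int_\Pi F_\rho .
\]
Then $\sum_Q\eps_Q^n\le C$. Also $\max_Q\eps_Q\to0$, because $\rho\int_{\partial Q}F\le C\rho^{n-1}+C\int_\Pi F_\rho$. Hence $\sum_Q\eps_Q^N\to0$.

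From now on, $\rho\to0$ along a sequence for which these sums are summable. Apply the Borel--Cantelli lemma to the sets $\bigcup_QB(\xi_Q,\Lambda\eps_Q)$, for each $\Lambda\in\mathbb N$. We obtain
\begin{equation}\label{eq:BC}
\max_Q\frac{\eps_Q}{|\xi_Q-\xi|}\to0\qquad\text{for a.e.\ }\xi\in\R^N .
\end{equation}

\textbf{Step 3 (Identification of the degree).}
Let $v\colon\Pi\to\R^N$ be continuous and equal to the identity outside a bounded set. For $\xi\notin v(\Pi)$, let $\deg(v,\xi)$ be the degree on $H$ of any continuous extension of $v$ equal to the identity outside a bounded set. Since $u_j$ is an orientation-preserving homeomorphism,
\[
\deg(u_j,u_j(x))=\chi_H(x)\qquad\text{for }x\notin\Pi .
\]

Almost every $x\notin\Pi$ is as in Step 1 and is such that $\xi=y(x)$ lies off $\Pi$ and satisfies \eqref{eq:BC}. Fix such an $x$, and apply $(*)$ to the hemisphere of directions pointing away from $\Pi$. Let $\rho$ be small and then $j$ be large. For each $Q$ we have $u_j(\partial Q)\subset B_Q$, and there is a ray from $x$, disjoint from $\Pi$, whose image under $u_j$ misses $\overline{B_Q}$. This image also misses $u_j(Q)$, because $u_j$ is injective. Therefore $u_j(x)$ lies in the unbounded component of the complement of $u_j(Q)\cup\overline{B_Q}$.

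Consider the singular $n$-cycle formed by $u_j|_Q$, by $-v_\rho|_Q$, and by the affine homotopy between these maps on $\partial Q$. It is supported in $u_j(Q)\cup B_Q$, so its winding number around $u_j(x)$ is zero. Now sum over $Q$. The homotopies cancel on common faces and are constant on the outer faces. The sum of the winding numbers is thus $\deg(u_j,u_j(x))-\deg(v_\rho,u_j(x))$. Hence $\deg(v_\rho,u_j(x))=\chi_H(x)$.

Since $y(x)\notin v_\rho(\Pi)$, we may let $j\to\infty$. We find $\deg(v_\rho,y(x))=\chi_H(x)$ for all small $\rho$. In other words,
\begin{equation}\label{eq:deg}
\deg(v_\rho,\cdot)\to y_\#\chi_H\qquad\text{a.e.\ in }\R^N .
\end{equation}

\textbf{Step 4 (Conclusion).}
Let $\psi\in C^1_c(\R^N;\R^N)$. The degree formula for smooth maps gives
\[
\int_{\R^N}\deg(v_\rho,\xi)\dv\psi(\xi)\dd\xi=\int_\Pi\psi(v_\rho)\cdot(\cof Dv_\rho)\nu\dd\haus .
\]
Here $(\cof Dv_\rho)\nu$ is $n$-linear in the tangential derivatives, and $v_\rho\to y$ in $W^{1,n}_{\rm loc}(\Pi)$. So the right-hand side converges, and the degrees have locally uniformly bounded variation. By compactness in $BV$, the convergence \eqref{eq:deg} holds in $L^1_{\rm loc}$.

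Put $V:=(\cof Dy)^\top\psi(y)$ and $b:=(\dv\psi)(y)J_y$. Both are integrable and compactly supported. Passing to the limit and using \eqref{eq:area}, we obtain
\[
\int_{\{x\cdot\nu<t\}}b\dd x=\int_{\{x\cdot\nu=t\}}V\cdot\nu\dd\haus\qquad\text{for every }\nu\text{ and a.e.\ }t .
\]
Differentiate in $t$ and take the Fourier transform in $t$. This gives $\widehat b(\omega\nu)=i\omega\,\nu\cdot\widehat V(\omega\nu)$ for all $\omega\in\R$ and $\nu\in\Sp$. Hence $\dv V=b$ in $\R^N$, which is \eqref{eq:DIV}.
\end{proof}

\end{document}
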